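\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEv}{\check{\cE}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\sv}{\check{\sigma}}
\newcommand{\Av}{\check{A}}
\newcommand{\pg}{{}^p\!g}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[Torsion for dual toric varieties]{Torsion in the intersection cohomology\\ of dual toric varieties}
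\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a prime occurs as torsion in the local intersection cohomology of the orbit closures in an affine toric variety if and only if it does so for the toric variety of the dual cone. Torsion first appears in even dimension and in the middle degree, and there the two torsion groups are isomorphic. We also determine when Stanley's convolution identity holds for the modular analogues of toric $g$-polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{}
\label{ss:intro-intro}

Let $\sigma$ be a strictly convex rational polyhedral cone of dimension $d>0$ in a lattice of rank $d$, and let $\sv$ be its dual. Each face $\tau$ of $\sigma$ has a complementary face $\tau^*=\sv\cap\tau^\perp$ of $\sv$. Two facts govern the rational intersection cohomology of the complex affine toric varieties $X_\sigma$ and $X_{\sv}$.
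\begin{enumerate}
\item[(1)$_\Q$]
The stalks of $\IC(X_\sigma,\Q)$ vanish in odd degrees. At the torus-fixed point, the Betti number in degree $2a$ is the coefficient of $t^a$ in Stanley's polynomial $g_\sigma(t)$, which depends only on the face lattice (see~\cite{stanley-h, fieseler, dl}).
\item[(2)$_\Q$]
We have $\sum_{\tau\le\sigma}(-1)^{\dim\tau}g_\tau(t)\,g_{\tau^*}(t)=0$ (see~\cite[\S8]{stanley-local}).
\end{enumerate}
Braden--Lunts~\cite{bradenlunts} explained (2)$_\Q$ by a Koszul duality between sheaves on $X_\sigma$ and on $X_{\sv}$, and Borisov~\cite{borisov} realized it by an explicit acyclic complex. Both works use degree bounds that come from the hard Lefschetz theorem.

With integral or modular coefficients these bounds fail, and the stalks depend on the lattice as well as on the face lattice. The problem we address is what is left of the duality. There is no evident relation between the singularities of the two varieties. For example, the quotient of $\C^3$ by scalar $p$-th roots of unity has an isolated singularity, while its dual is singular along three curves.

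\subsection{Main results}
\label{ss:intro-main}

Fix a prime $p$. We normalize intersection complexes so that they are generically the constant sheaf in degree $0$. A complex of $\Z$-sheaves will be said to \emph{have $p$-torsion} if the cohomology of one of its stalks or costalks does. We call $p$ \emph{exceptional} for $\sigma$ if $\IC(\overline{O},\Z)$ has $p$-torsion for some orbit $O\subset X_\sigma$.

In characteristic $p$, the role of $\IC(X_\sigma,\Q)$ is played by the parity sheaf of $X_\sigma$, in the sense of Juteau--Mautner--Williamson~\cite{jmw}. We let $\pg_\sigma(t)$ be the polynomial whose coefficient of $t^a$ is the dimension, in degree $2a$, of the stalk of this sheaf at the fixed point. The \emph{subquotients} of $\sigma$ are the cones $\tau/\rho$ attached to pairs of faces $\rho\le\tau$ (see~\S\ref{ss:notation}).

\begin{thm}
\label{thm:duality}
The following conditions are equivalent:
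\begin{enumerate}
\item \label{it:sigma}
The prime $p$ is not exceptional for $\sigma$.
\item \label{it:dual}
The prime $p$ is not exceptional for $\sv$.
\item \label{it:parity}
The parity sheaf over $\F_p$ of every orbit closure in $X_\sigma$ is its intersection complex.
\item \label{it:stanley}
For every subquotient $\xi$ of $\sigma$ of positive dimension, we have
\[
\sum_{\tau\le\xi}(-1)^{\dim\tau}\,\pg_\tau(t)\,\pg_{\tau^*}(t)=0,
\]
where $\tau^*$ is taken in the dual of $\xi$.
\end{enumerate}
\end{thm}

This is deduced from a statement that compares the torsion groups themselves, at the place where they first appear. Let $X^\circ_\sigma$ be the complement of the fixed point in $X_\sigma$.

\begin{thm}
\label{thm:first}
Assume that $\IC(X_\sigma^\circ,\Z)$ and $\IC(X_{\sv}^\circ,\Z)$ have no $p$-torsion.
\begin{enumerate}
\item
If $d$ is odd, then $\IC(X_\sigma,\Z)$ and $\IC(X_{\sv},\Z)$ have no $p$-torsion.
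\item
If $d$ is even, then $\IH^n(X^\circ_\sigma,\Z_p)$ is free for $n\ne d$, and there is an isomorphism of finite groups
\[
\IH^d(X^\circ_\sigma,\Z_p)\cong\IH^d(X^\circ_{\sv},\Z_p).
\]
If $m$ is the minimal number of generators of these groups, then
\[
\pg_\sigma(t)=g_\sigma(t)+m\,t^{d/2}
\qquad\text{and}\qquad
\pg_{\sv}(t)=g_{\sv}(t)+m\,t^{d/2}.
\]
\end{enumerate}
\end{thm}

Our third result assumes something about a single sheaf on $X_\sigma$ and nothing about $X_{\sv}$. It determines $\pg_{\sv}$ from the proper faces of $\sv$, even when these carry torsion.

\begin{thm}
\label{thm:one-sided}
If $\IC(X_\sigma,\Z)$ has no $p$-torsion, then
\[
\sum_{\tau\le\sigma}(-1)^{\dim\tau}g_\tau(t)\,\pg_{\tau^*}(t)=0.
\]
\end{thm}

As an application, in~\S\ref{ss:smooth} we find the exceptional primes for the Gorenstein toric singularity attached to any smooth lattice polytope. For the $n$-dimensional unit cube they are the primes with $2p-1\le n$.

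\subsection{Two filtrations}
\label{ss:intro-method}

We use the sheaves on fans of Barthel--Brasselet--Fieseler--Kaup~\cite{bbfk} and Bressler--Lunts~\cite{bresslerlunts}, with coefficients in $\Z_p$ or $\F_p$. A sheaf on $\sigma$ and a sheaf on $\sv$ are paired by a Koszul complex. In characteristic zero this complex is due to Borisov~\cite{borisov}, following Borisov--Libgober~\cite{borisovlibgober}. It has one filtration built from costalks on $\sigma$ and stalks on $\sv$, and another with the roles exchanged. The new point is that comparing the two at the ends of the face lattice identifies the kernels and cokernels of the two local intersection forms. No Lefschetz theorem for $\sigma$ or $\sv$ is needed for this comparison, so it works integrally.

\subsection{Scope and related work}
\label{ss:intro-scope}

The problem settled by Theorem~\ref{thm:duality} is the modular form of the duality of~\cite{bradenlunts, borisov}; it is not a named conjecture, and we know of no earlier treatment of it. For flag varieties of Langlands dual groups in good characteristic, the counterpart of the equivalence of \eqref{it:sigma}, \eqref{it:dual} and~\eqref{it:parity} is due to Achar--Riche~\cite{ar}. Our results stop short of a full description of the duality: they do not compute $\pg_\sigma$ when both $X_\sigma^\circ$ and $X_{\sv}^\circ$ already carry torsion. Polynomials analogous to $\pg_\sigma$ have recently been defined for matroids by Braden--Huh--Matherne--Proudfoot--Wang~\cite{bhmpw}. We prove nothing about the unimodality questions raised there.

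\subsection{Contents}
\label{ss:contents}

Section~\ref{sec:sheaves} sets up sheaves on cones over $\Z_p$ and $\F_p$. Section~\ref{sec:pairing}, which is purely algebraic, studies the Koszul complex. In Section~\ref{sec:toric} we pass to toric varieties, prove the three theorems, and treat smooth polytopes.

\section{Sheaves on a cone}
\label{sec:sheaves}

Throughout the paper, $\E$ denotes $\Z_p$ or $\F_p$, and unadorned tensor products are over $\E$.

\subsection{Notation}
\label{ss:notation}

Let $N$ be the lattice in which $\sigma$ lives, and let $M$ be the dual lattice. For a face $\tau$, let $N_\tau\subset N$ and $M_{\tau^*}\subset M$ be the saturated sublattices spanned by $\tau$ and $\tau^*$. Each is the annihilator of the other. We regard $\tau$ as a cone in $N_\tau$. For $\rho\le\tau$, we write $\tau/\rho$ for the image of $\tau$ in $(N_\tau/N_\rho)_\R$, with the lattice $N_\tau/N_\rho$. The dual of $\tau/\rho$ is $\rho^*/\tau^*$. Thus the subquotients of $\sv$ are the duals of the subquotients of $\sigma$.

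Let $A$ be the symmetric algebra of $M\otimes_\Z\E$, and let $A_\tau$ be its quotient by the ideal generated by $M_{\tau^*}$. The latter is a polynomial ring in $\dim\tau$ variables. Linear forms have degree $1$, and $\fm$ is the ideal generated by $p$ and the linear forms. For a graded $A$-module $Q$ we put $\overline{Q}=Q/A_{>0}Q$. The corresponding rings for $\sv$ are denoted by $\Av$ and $\Av_{\tau^*}$.

\subsection{Pure sheaves}
\label{ss:pure}

A \emph{sheaf} $F$ on $\sigma$ consists of a finitely generated graded $A_\tau$-module $F_\tau$ for each face $\tau$, together with transitive, degree-preserving, $A$-linear restriction maps $F_\tau\to F_\rho$ for $\rho\le\tau$. We put
\[
F(\partial\tau)=\varprojlim_{\rho<\tau}F_\rho
\qquad\text{and}\qquad
F_{[\tau]}=\ker\bigl(F_\tau\to F(\partial\tau)\bigr).
\]
The sheaf is \emph{flabby} if all the maps $F_\tau\to F(\partial\tau)$ are surjective. It is \emph{pure} if, in addition, each $F_\tau$ is free over $A_\tau$.

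Over the real numbers, the first part of the next lemma is in~\cite{bbfk, bresslerlunts}. We give the argument in order to cover our coefficients.

\begin{lem}
\label{lem:pure}
Let $F$ be a pure sheaf.
\begin{enumerate}
\item \label{it:free}
Each $F_{[\tau]}$ is free over $A_\tau$.
\item \label{it:reduction}
If $\E=\Z_p$, then $F/p$ is a pure sheaf over $\F_p$, and $(F/p)_{[\tau]}=F_{[\tau]}/p$.
\end{enumerate}
\end{lem}

\begin{proof}
For a face $\rho$ and an $A_\rho$-module $Q$, let $Q^\rho$ be the sheaf with value $Q$ on the faces containing $\rho$, identity restriction maps between these, and value $0$ elsewhere. It is flabby, and $(Q^\rho)_{[\tau]}$ is $Q$ if $\tau=\rho$ and $0$ otherwise.

List the faces as $\rho_0,\rho_1,\dots$ in order of nondecreasing dimension. Let $F^{s}\subset F$ be the subsheaf of elements whose restrictions to the faces $\rho_r$ with $r<s$ vanish. Since $F$ is flabby, compatible families can be extended one face at a time. Hence restriction to $\rho_s$ induces an isomorphism
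\begin{equation}
\label{eqn:filtration}
F^s/F^{s+1}\cong(F_{[\rho_s]})^{\rho_s}.
\end{equation}

Fix $\tau$, and choose orientations of its faces. The restriction maps, with the incidence signs, make the modules
\[
D^n(F)=\bigoplus_{\substack{\xi\le\tau\\ \dim\xi=\dim\tau-n}}F_\xi
\]
into a complex, which is an exact functor of $F$. If $\rho<\tau$, then $D^\bullet(Q^\rho)$ is the augmented cellular chain complex of a polytope with coefficients in $Q$, so it is acyclic. By~\eqref{eqn:filtration}, we obtain an exact sequence
\[
0\to F_{[\tau]}\to D^0(F)\to D^1(F)\to\cdots\to D^{\dim\tau}(F)\to0.
\]
Let $\delta$ be the Krull dimension of $A_\tau$. The module $D^n(F)$ has $\fm$-depth at least $\delta-n$. By descending induction on $n$, so does the kernel of $D^n(F)\to D^{n+1}(F)$. Thus $F_{[\tau]}$ has depth at least $\delta$, and the Auslander--Buchsbaum formula gives~\eqref{it:free}.

In particular, the subquotients in~\eqref{eqn:filtration} are free over $\E$. So if $\E=\Z_p$, then $F/p$ has a filtration with subquotients $(F_{[\rho]}/p)^\rho$. A diagram chase shows that an extension of flabby sheaves is flabby, and that the functor $F\mapsto F_{[\tau]}$ is exact on such extensions. This proves~\eqref{it:reduction}.
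\end{proof}

\subsection{The minimal sheaf}
\label{ss:minimal}

Define a pure sheaf $\cE$ inductively as follows. We set $\cE_0=\E$, in degree $0$. For $\tau\ne0$, we let $\cE_\tau\to\cE(\partial\tau)$ be a minimal graded free cover over $A_\tau$. Up to isomorphism, $\cE$ is the unique pure sheaf with $\cE_0=\E$ and
\begin{equation}
\label{eqn:minimal}
\cE_{[\tau]}\subset\fm\,\cE_\tau\qquad\text{for all $\tau\ne0$.}
\end{equation}
The \emph{stalk}, the \emph{costalk} and the \emph{intersection form} at $\tau$ are
\[
S(\tau)=\overline{\cE_\tau},\qquad
K(\tau)=\overline{\cE_{[\tau]}},\qquad
\beta_\tau:K(\tau)\to S(\tau).
\]
They depend only on the cone $\tau$. The stalk and costalk are graded free $\E$-modules. By~\eqref{eqn:minimal}, the form $\beta_\tau$ vanishes modulo $p$ if $\tau\ne0$. By Lemma~\ref{lem:pure}\eqref{it:reduction}, the data over $\F_p$ are the reductions of those over $\Z_p$.

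We write $S^a(\tau)$ and $K^a(\tau)$ for the components of degree $a$. It is convenient to center this grading by putting
\[
S_i(\tau)=S^a(\tau)\quad\text{and}\quad K_i(\tau)=K^a(\tau)
\qquad\text{for $i=2a-\dim\tau$.}
\]
Both are taken to be zero if $i\not\equiv\dim\tau\pmod 2$.

\begin{defn}
\label{defn:lefschetz}
A cone $\tau$ is \emph{Lefschetz} if $\tau=0$, or if $S_i(\tau)=0$ for all $i\ge0$ and $K_i(\tau)=0$ for all $i\le0$.
\end{defn}

This condition is the same for $\E=\Z_p$ and for $\E=\F_p$.

\section{A pairing between dual cones}
\label{sec:pairing}

In this section $d>0$, and $\cE$ and $\cEv$ are the minimal sheaves on $\sigma$ and $\sv$.

\subsection{The Koszul complex}
\label{ss:koszul}

Choose dual bases $x_1,\dots,x_d$ of $M$ and $y_1,\dots,y_d$ of $N$. Let $\Lambda$ be the exterior algebra of $N\otimes_\Z\E$. We write $e_k$ for exterior multiplication by $y_k$ and $\iota_k$ for contraction with $x_k$.

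Let $Q$ be a bigraded $A\otimes\Av$-module annihilated by $w=\sum_k x_k\otimes y_k$. We equip $C(Q)=Q\otimes\Lambda$ with the operator
\[
\kappa=\sum_k x_k\otimes e_k+\sum_k y_k\otimes\iota_k .
\]
It does not depend on the choice of bases, and $\kappa^2=w=0$. We give $Q^{a,b}\otimes\Lambda^c$ the bidegree
\[
(i,j)=(2a-c,\ 2b+c-d).
\]
Then $\kappa$ has bidegree $(1,1)$, and $Q\mapsto C(Q)$ is an exact functor.

\begin{lem}
\label{lem:koszul}
Let $F$ be a graded free $A_\tau$-module, and let $G$ be a graded free $\Av_{\tau^*}$-module. Then $w$ annihilates $F\otimes G$, and the cohomology of $C(F\otimes G)$ is isomorphic to $\overline{F}\otimes\overline{G}$, naturally in $F$ and $G$. The summand $\overline{F}{}^a\otimes\overline{G}{}^b$ lies in bidegree $(2a-\dim\tau,\ 2b-\dim\tau^*)$.
\end{lem}

\begin{proof}
Let $r=\dim\tau$, and choose the bases so that $y_1,\dots,y_r$ span $N_\tau$. Then $x_k$ annihilates $F$ for $k>r$, and $y_k$ annihilates $G$ for $k\le r$. So $w$ acts by zero, and
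\[
\kappa=\sum_{k\le r}x_k\otimes e_k+\sum_{k>r}y_k\otimes\iota_k .
\]
This is a tensor product of Koszul complexes of regular sequences. Taking the coefficient of $y_1\wedge\dots\wedge y_r$, modulo the linear forms, gives a quasi-isomorphism onto $\overline{F}\otimes\overline{G}$. Setting $c=r$ gives the bidegree.
\end{proof}

\subsection{Two filtrations}
\label{ss:filtrations}

Let $\Gamma$ be the module of families
\[
(\gamma_\tau)\in\prod_{\tau\le\sigma}\cE_\tau\otimes\cEv_{\tau^*}
\]
such that, whenever $\rho\le\tau$, the elements $\gamma_\rho$ and $\gamma_\tau$ have the same image in $\cE_\rho\otimes\cEv_{\tau^*}$. It is annihilated by $w$. We put $C=C(\Gamma)$, and we let $H=\bigoplus H^{i,j}$ be the cohomology of $C$.

\begin{lem}
\label{lem:filtrations}
The complex $C$ has two finite filtrations, each with one subquotient for every face $\tau$ of $\sigma$.
\begin{enumerate}
\item
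In the first, the subquotient for $\tau$ has cohomology $K_i(\tau)\otimes S_j(\tau^*)$ in bidegree $(i,j)$. The face $\sigma$ gives a subcomplex, and the face $0$ gives a quotient.
\item
In the second, the subquotient for $\tau$ has cohomology $S_i(\tau)\otimes K_j(\tau^*)$ in bidegree $(i,j)$. The face $0$ gives a subcomplex, and the face $\sigma$ gives a quotient.
\end{enumerate}
\end{lem}

\begin{proof}
List the faces of $\sigma$ in order of nondecreasing dimension, and filter $\Gamma$ by the vanishing of the first components. Suppose that compatible elements $\gamma_\rho$ have been chosen for the faces that precede $\tau$. For $\rho<\tau$, their images in $\cE_\rho\otimes\cEv_{\tau^*}$ form an element of
\[
\varprojlim_{\rho<\tau}\bigl(\cE_\rho\otimes\cEv_{\tau^*}\bigr)=\cE(\partial\tau)\otimes\cEv_{\tau^*};
\]
the equality holds because $\cEv_{\tau^*}$ is free over $\E$. The admissible choices of $\gamma_\tau$ are the lifts of this element. Since $\cE$ is flabby, lifts exist, and they form a torsor under $\cE_{[\tau]}\otimes\cEv_{\tau^*}$. So this module is the subquotient of $\Gamma$ for $\tau$. The first assertion now follows from Lemmas~\ref{lem:pure} and~\ref{lem:koszul}.

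For the second, list the faces in the opposite order and use the flabbiness of $\cEv$. The subquotients of $\Gamma$ are then the modules $\cE_\tau\otimes\cEv_{[\tau^*]}$.
\end{proof}

The ends of the first filtration give maps $u$ and $\check v$, and the ends of the second give maps $\check u$ and $v$:
\[
K_i(\sigma)\xrightarrow{u}H^{i,0}\xrightarrow{v}S_i(\sigma),
\qquad
K_j(\sv)\xrightarrow{\check u}H^{0,j}\xrightarrow{\check v}S_j(\sv).
\]
The composition $\cE_{[\sigma]}\to\Gamma\to\cE_\sigma$ is the inclusion, and similarly for $\sv$. Therefore
\begin{equation}
\label{eqn:composition}
v\circ u=\beta_\sigma
\qquad\text{and}\qquad
\check v\circ\check u=\beta_{\sv}.
\end{equation}

\subsection{A vanishing criterion}
\label{ss:vanishing}

\begin{prop}
\label{prop:vanishing}
Let $\E=\F_p$. If every face of $\sigma$, including $\sigma$ itself, is Lefschetz, then $H=0$.
\end{prop}

\begin{proof}
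In the first filtration, the subquotients with $\tau\ne0$ have cohomology only for $i>0$, and the quotient $\tau=0$ only for $i=0$. Hence $H^{i,j}=0$ for $i<0$, and $\check v$ is injective.

In the second, the subquotients with $\tau\ne0$ have cohomology only for $i<0$, and the subcomplex $\tau=0$ only for $i=0$. Hence $H^{i,j}=0$ for $i>0$, and $\check u$ is surjective.

By~\eqref{eqn:composition}, $H$ is therefore isomorphic to the image of $\beta_{\sv}$. This image is zero by~\eqref{eqn:minimal}.
\end{proof}

\subsection{Comparing the intersection forms}
\label{ss:comparison}

We write $\beta_{\sigma,0}:K_0(\sigma)\to S_0(\sigma)$ for the middle component of $\beta_\sigma$.

\begin{prop}
\label{prop:comparison}
Assume that all proper faces of $\sigma$ and all proper faces of $\sv$ are Lefschetz.
\begin{enumerate}
\item \label{it:bounds}
We have $K_i(\sigma)=0$ for $i<0$ and $S_i(\sigma)=0$ for $i>0$, and likewise for $\sv$.
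\item \label{it:middle}
There are isomorphisms of $\E$-modules
\[
\ker\beta_{\sigma,0}\cong\ker\beta_{\sv,0}
\qquad\text{and}\qquad
\coker\beta_{\sigma,0}\cong\coker\beta_{\sv,0}.
\]
\item \label{it:lefschetz}
The cone $\sigma$ is Lefschetz if and only if $\sv$ is. If $d$ is odd, both are.
\end{enumerate}
\end{prop}

\begin{proof}
Call a face $\tau$ \emph{intermediate} if it is neither $0$ nor $\sigma$. For such a face, both $\tau$ and $\tau^*$ are nonzero and Lefschetz. So the corresponding subquotient has cohomology only in the quadrant $i>0>j$ for the first filtration, and only in the quadrant $i<0<j$ for the second. In both filtrations, the subquotient for $\sigma$ has cohomology only for $j=0$, and the one for $0$ only for $i=0$.

\emph{Step 1. The first filtration.} Let $C'$ be the quotient of $C$ by the subcomplex attached to $\sigma$. Then $H^{i,j}(C')=0$ unless $i=0$ or $i>0>j$. We have an exact sequence
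\[
H^{i-1,-1}(C')\to K_i(\sigma)\xrightarrow{u}H^{i,0}\to H^{i,0}(C')\to0 .
\]
Thus $u$ is injective for $i\le0$ and surjective for $i\ne0$. The intermediate subquotients have no cohomology in bidegrees $(0,0)$ and $(1,1)$, so $H^{0,0}(C')\cong S_0(\sv)$. We obtain an exact sequence
\begin{equation}
\label{eqn:ses1}
0\to K_0(\sigma)\xrightarrow{u}H^{0,0}\xrightarrow{\check v}S_0(\sv)\to0 .
\end{equation}

\emph{Step 2. The second filtration.} Let $C''$ be the kernel of the map from $C$ to the quotient attached to $\sigma$. Then $H^{i,j}(C'')=0$ unless $i=0$ or $i<0<j$. We have an exact sequence
\[
0\to H^{i,0}(C'')\to H^{i,0}\xrightarrow{v}S_i(\sigma)\to H^{i+1,1}(C'').
\]
Thus $v$ is injective for $i\ne0$ and surjective for $i\ge0$. The intermediate subquotients have no cohomology in bidegrees $(-1,-1)$ and $(0,0)$, so $K_0(\sv)\cong H^{0,0}(C'')$. We obtain an exact sequence
\begin{equation}
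\label{eqn:ses2}
0\to K_0(\sv)\xrightarrow{\check u}H^{0,0}\xrightarrow{v}S_0(\sigma)\to0 .
\end{equation}

\emph{Conclusion of the proof.} By Steps 1 and 2, the form $\beta_\sigma=v\circ u$ is injective in degrees $i<0$ and surjective in degrees $i>0$. Over $\F_p$ this form is zero, which proves~\eqref{it:bounds} for $\sigma$ over $\F_p$. The ranks of stalks and costalks do not depend on $\E$, and our assumption is symmetric in $\sigma$ and $\sv$. So~\eqref{it:bounds} holds in general.

Let $U$ and $\check U$ be the images of $u$ and $\check u$ in $H^{0,0}$. By \eqref{eqn:composition}, \eqref{eqn:ses1} and~\eqref{eqn:ses2}, both kernels in~\eqref{it:middle} are isomorphic to $U\cap\check U$, and both cokernels to $H^{0,0}/(U+\check U)$.

Over $\F_p$, part~\eqref{it:middle} says that $K_0(\sigma)\cong K_0(\sv)$ and $S_0(\sigma)\cong S_0(\sv)$. These spaces are zero when $d$ is odd. Together with~\eqref{it:bounds}, this gives~\eqref{it:lefschetz}.
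\end{proof}

\begin{cor}
\label{cor:duality}
If all subquotients of $\sigma$ are Lefschetz, then so are all subquotients of $\sv$.
\end{cor}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. A subquotient of $\sv$ of dimension less than $d$ is dual to such a subquotient of $\sigma$, so it is Lefschetz by induction. Proposition~\ref{prop:comparison}\eqref{it:lefschetz} then applies to $\sv$ itself.
\end{proof}

\section{Application to toric varieties}
\label{sec:toric}

\subsection{Parity sheaves}
\label{ss:parity}

Let $T$ be the torus of $X_\sigma$. For a face $\tau$, let $i_\tau:O_\tau\to X_\sigma$ be the inclusion of the corresponding orbit, and let $U_\tau$ be the smallest invariant open set containing it. Then $O_\tau$ has codimension $\dim\tau$, its closure is $X_{\sigma/\tau}$, and $U_\tau\cong X_\tau\times O_\tau$. The equivariant cohomology ring $H^\bullet_T(O_\tau,\E)$ is $A_\tau$, with degrees doubled.

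A $T$-equivariant complex of $\E$-sheaves is \emph{even} if its images under all $i_\tau^*$ and $i_\tau^!$ have $\E$-free cohomology, concentrated in even degrees. These images are then direct sums of even shifts of constant sheaves. We use the following results of~\cite[\S2 and \S4.2]{jmw}. There is an indecomposable even complex $\cK=\cK(\E)$ that extends the constant sheaf on the open orbit. It is unique up to isomorphism, and its restriction to each $U_\tau$ is indecomposable. This is the parity sheaf of $X_\sigma$.

\begin{prop}
\label{prop:dictionary}
The stalks of $\mathcal{H}^{2a}(i_\tau^*\cK)$ and $\mathcal{H}^{2a}(i_\tau^!\cK)$ are $S^a(\tau)$ and $K^a(\tau)$, and the natural map from the second to the first is $\beta_\tau$. In particular,
\[
\pg_\sigma(t)=\sum_a\operatorname{rank}S^a(\sigma)\,t^a .
\]
\end{prop}

\begin{proof}
Put $F_\tau=H_T^\bullet(U_\tau,\cK)$, with degrees halved. A cocharacter in the interior of $\tau$ contracts $U_\tau$ onto $O_\tau$. Hence $F_\tau=H^\bullet_T(O_\tau,i_\tau^*\cK)$, and this module is free over $A_\tau$.

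Build up an invariant open set $V$ by adding one orbit at a time. Since $\cK$ is even, the long exact sequence at each step breaks into short exact sequences, with kernel $H^\bullet_T(O_\tau,i_\tau^!\cK)$. By induction, $H_T^\bullet(V,\cK)$ is the limit of the $F_\rho$ over the orbits $O_\rho\subset V$. Taking $V=U_\tau\smallsetminus O_\tau$, we see that $F$ is pure and that $F_{[\tau]}=H^\bullet_T(O_\tau,i_\tau^!\cK)$.

It remains to check~\eqref{eqn:minimal} for $F$. A homogeneous element of $F_{[\tau]}$ is a morphism $i_{\tau*}\underline{\E}[-n]\to\cK|_{U_\tau}$. If it does not lie in $\fm F_\tau$, then the induced morphism $\underline{\E}[-n]\to i_\tau^*\cK$ has a left inverse. By adjunction, $i_{\tau*}\underline{\E}[-n]$ is then a direct summand of $\cK|_{U_\tau}$. For $\tau\ne0$ this contradicts indecomposability. So $F\cong\cE$, and the proposition follows.
\end{proof}

\begin{cor}
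\label{cor:dictionary}
The following conditions are equivalent:
\begin{enumerate}
\item \label{it:faces}
Every face of $\sigma$, including $\sigma$ itself, is Lefschetz.
\item \label{it:ic-f}
We have $\cK(\F_p)\cong\IC(X_\sigma,\F_p)$.
\item \label{it:ic-z}
We have $\cK(\Z_p)\cong\IC(X_\sigma,\Z_p)$.
\item \label{it:no-torsion}
The complex $\IC(X_\sigma,\Z)$ has no $p$-torsion.
\end{enumerate}
When they hold, $\pg_\sigma=g_\sigma$.
\end{cor}

\begin{proof}
Among extensions of the constant sheaf, the intersection complex is characterized by the requirement that, for $\tau\ne0$, its image under $i_\tau^*$ lie in degrees${}<\dim\tau$ and its image under $i_\tau^!$ in degrees${}>\dim\tau$. So Proposition~\ref{prop:dictionary} gives the equivalence of \eqref{it:faces}, \eqref{it:ic-f} and~\eqref{it:ic-z}.

Since $\IC(X_\sigma,\Z_p)=\IC(X_\sigma,\Z)\otimes_\Z\Z_p$, condition~\eqref{it:ic-z} implies~\eqref{it:no-torsion}. Conversely, if~\eqref{it:no-torsion} holds, then $\IC(X_\sigma,\Z_p)$ is even, by (1)$_\Q$ and Verdier duality over $\Q$. It is also indecomposable, so it is $\cK(\Z_p)$. The last assertion follows from \eqref{it:ic-z} and (1)$_\Q$.
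\end{proof}

Applying this to the faces and subquotients of $\sigma$, we obtain two further equivalences. The complex $\IC(X_\sigma^\circ,\Z)$ has no $p$-torsion if and only if all proper faces of $\sigma$ are Lefschetz. The prime $p$ is not exceptional if and only if all subquotients of $\sigma$ are Lefschetz.

\subsection{Proofs of the main theorems}
\label{ss:proofs}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:first}}]
The assumption is that of Proposition~\ref{prop:comparison}. If $d$ is odd, the claim follows from part~\eqref{it:lefschetz} of that proposition and Corollary~\ref{cor:dictionary}.

Let $d$ be even, and take $\E=\Z_p$. The restriction of $\cK$ to $X_\sigma^\circ$ is the intersection complex. The long exact sequence relating the costalk and the stalk at the fixed point therefore shows that
\[
\IH^{2a-1}(X_\sigma^\circ,\Z_p)=\ker\bigl(K^a(\sigma)\to S^a(\sigma)\bigr),
\qquad
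\IH^{2a}(X_\sigma^\circ,\Z_p)=\coker\bigl(K^a(\sigma)\to S^a(\sigma)\bigr).
\]
The groups of odd degree are submodules of free modules, so they are free. By Proposition~\ref{prop:comparison}\eqref{it:bounds}, the group of degree $2a$ is $S^a(\sigma)$ if $2a<d$, and zero if $2a>d$. In degree $d$ it is $\coker\beta_{\sigma,0}$. Proposition~\ref{prop:comparison}\eqref{it:middle} now gives the isomorphism in the statement.

For $n<d$, the space $\IH^n(X_\sigma^\circ,\Q)$ is the stalk of $\IC(X_\sigma,\Q)$ at the fixed point in degree $n$. By (1)$_\Q$ it vanishes for $n=d-1$. Poincar\'e duality on the link, which has real dimension $2d-1$, shows that $\IH^d(X_\sigma^\circ,\Q)$ vanishes too. Thus $\beta_{\sigma,0}$ is injective with finite cokernel. Since it is zero modulo $p$, both $K_0(\sigma)$ and $S_0(\sigma)$ have rank $m$. For $2a<d$, the rank of $S^a(\sigma)$ is the coefficient of $t^a$ in $g_\sigma$, again by (1)$_\Q$. This proves the formula for $\pg_\sigma$, and the one for $\pg_{\sv}$ follows by symmetry.
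\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:duality}}]
The equivalence of \eqref{it:sigma} and~\eqref{it:parity} is Corollary~\ref{cor:dictionary}, applied to the cones $\sigma/\rho$. The equivalence of \eqref{it:sigma} and~\eqref{it:dual} is Corollary~\ref{cor:duality}. If these conditions hold, then all the polynomials in~\eqref{it:stanley} are ordinary $g$-polynomials, and the identity is (2)$_\Q$.

Conversely, suppose that $p$ is exceptional for $\sigma$. Choose a subquotient $\xi$ of minimal dimension that is not Lefschetz. By Corollary~\ref{cor:duality}, all subquotients of $\xi$ and of its dual of smaller dimension are Lefschetz. So Theorem~\ref{thm:first} applies to $\xi$, and $\dim\xi$ is even. Since $\xi$ is not Lefschetz, $K_0(\xi)$ or $S_0(\xi)$ is nonzero, and hence $m>0$. In the sum in~\eqref{it:stanley}, only the terms $\tau=0$ and $\tau=\xi$ differ from those in (2)$_\Q$. That sum is therefore $2m\,t^{(\dim\xi)/2}$, which is not zero.
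\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:one-sided}}]
Take $\E=\F_p$. By Corollary~\ref{cor:dictionary} and Proposition~\ref{prop:vanishing}, the complex $C$ is acyclic. Moreover, by Verdier duality over $\Q$, the dimension of $K^{\dim\tau-a}(\tau)$ is the coefficient of $t^a$ in $g_\tau$ for every face $\tau$ of $\sigma$.

The differential $\kappa$ preserves $i-j$ and raises $i$ by $1$. In the first filtration, the space $K^{\dim\tau-a}(\tau)\otimes S^b(\tau^*)$ lies in a bidegree with
\[
i\equiv\dim\tau\pmod2
\qquad\text{and}\qquad
i-j=d-2(a+b).
\]
So the coefficient of $t^n$ in the sum in the statement is the Euler characteristic of the part of $C$ on which $i-j=d-2n$. It is therefore zero.
\end{proof}

\begin{rmk}
\label{rmk:both}
In Theorem~\ref{thm:first}, the assumption is needed on both sides. For the quotient of $\C^3$ mentioned in~\S\ref{ss:intro-intro}, the variety $X_\sigma^\circ$ is smooth and $d$ is odd, but $H^2(X_\sigma^\circ,\Z)=\Z/p$. The assumption fails for the dual variety, which has transverse singularities of type $A_{p-1}$ along three curves.
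\end{rmk}

\subsection{Smooth polytopes}
\label{ss:smooth}

Let $P$ be a smooth lattice polytope. Each nonempty face $F$ of $P$ determines a smooth projective toric variety $Y_F$ with an ample line bundle $L$. Let $\sv$ be the cone over $P\times\{1\}$. The Gorenstein variety $X_{\sv}$ is singular along the orbit of every face that is not a unimodular simplex. On the other hand, $X_\sigma$ is the affine cone over $(Y_P,L)$, which is smooth away from its vertex.

\begin{cor}
\label{cor:smooth}
A prime $p$ is exceptional for $\sv$ if and only if, for some face $F$ of $P$ of odd dimension $2j-1$, it divides the determinant of
\begin{equation}
\label{eqn:lefschetz}
c_1(L):H^{2j-2}(Y_F,\Z)\to H^{2j}(Y_F,\Z).
\end{equation}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:duality}, we may replace $\sv$ by $\sigma$. The subquotients $\tau/\rho$ with $\tau\ne\sigma$ are unimodular, hence Lefschetz. The remaining ones of positive dimension are the cones $\xi_F$ for which $X_{\xi_F}$ is the affine cone over $(Y_F,L)$. If $\dim F=2j-1$, then $\dim\xi_F=2j$, and the Gysin sequence identifies $H^{2j}(X_{\xi_F}^\circ,\Z)$ with the cokernel of~\eqref{eqn:lefschetz}. This group is finite, and it is a cohomology group of the costalk of $\IC(X_{\xi_F},\Z)$ at the vertex. So if $p$ divides its order, then $p$ is exceptional.

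Conversely, if $p$ is exceptional, take a subquotient of minimal dimension that is not Lefschetz. It is some $\xi_F$. As in the proof of Theorem~\ref{thm:duality}, its dimension is an even number $2j$, and $H^{2j}(X_{\xi_F}^\circ,\Z_p)\ne0$.
\end{proof}

\begin{ex}
\label{ex:cube}
Let $P=[0,1]^n$. For a face of dimension $2j-1$, the map~\eqref{eqn:lefschetz} is given by the inclusion matrix of the $(j-1)$-element subsets of a $(2j-1)$-element set in its $j$-element subsets. By Wilson's theorem~\cite{wilson}, this matrix has a diagonal form over $\Z$ in which the entry $j-s$ occurs $\binom{2j-1}{s}-\binom{2j-1}{s-1}$ times, for $0\le s\le j-1$. Hence $p$ is exceptional for the cone $\sv$ over $P$ if and only if $2p-1\le n$. When $n=2p-1$, Theorem~\ref{thm:first} gives
\[
\IH^{2p}(X_{\sv}^\circ,\Z_p)\cong\Z/p
\qquad\text{and}\qquad
\pg_{\sv}(t)=g_{\sv}(t)+t^p .
\]
\end{ex}

\begin{rmk}
\label{rmk:reflexive}
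The cones over a reflexive polytope and over its polar are dual to each other. So Theorem~\ref{thm:duality} shows that the anticanonical cones over the two corresponding toric Fano varieties have the same exceptional primes.
\end{rmk}

\end{document}
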